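\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bM}{\mathbb M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\ft}{\mathfrak t}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\begin{document}

\begin{center}
{\Large\bf Local limits of first passage geodesics\\[2mm] on general networks}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
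We study first passage percolation on an arbitrary Benjamini--Schramm convergent sequence of graphs and describe the geodesic from a sender near a uniformly chosen recipient. For the configuration model, Dereich and Ortgiese found an explosive and a Malthusian limit. We show that the first is universal: whenever the local limit explodes, the geodesic follows the fastest ray to infinity. When the local limit is a tree with at least three ends, we find the form of all subsequential limits, without moment or expansion assumptions. The geodesic is drawn from a multiplicative cascade at a random inverse temperature $\Theta$, and its weights are asymptotically i.i.d.\ with an exponentially tilted law. For Galton--Watson limits $\Theta$ is at least the Malthusian parameter. Under the usual moment condition, equality characterises the Malthusian limit. It holds for every network, random or not, in which small vertex sets span few edges, and it fails for certain Cayley graphs of large girth.
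\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

First passage percolation, which goes back to Hammersley and Welsh~\cite{HW}, turns a graph into a random metric space by giving its edges i.i.d.\ positive weights. If the weights are transmission times in a network, then a geodesic is the route along which a rumour or an infection travels from one individual to another.

On sparse networks the theory has been developed one model at a time. For the configuration model with finite variance degrees and a logarithmic moment condition, passage times are governed by the Malthusian growth of a branching process~\cite{BHH,BGHK}. With infinite variance the branching process may explode, and passage times then stay bounded~\cite{BHK}. The same happens in scale-free spatial graphs~\cite{KL} and in preferential attachment graphs~\cite{JK}.

Dereich and Ortgiese~\cite{DO} asked what a recipient can infer about the route of the rumour from its own neighbourhood, and they answered the question for the configuration model. In the explosive regime the rumour arrives along the fastest ray to infinity. In the Malthusian regime it arrives along a random ray, whose law is expressed by martingale limits. Both proofs use the uniform pairing of half-edges.

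In this article we ask whether these answers belong to the model or to its local limit. Statements valid for whole classes of locally convergent graphs are known for other observables, such as Ising measures~\cite{MMS}, outbreak sizes on expanders~\cite{ABS}, and epidemics started from a positive fraction of the vertices~\cite{MHZ}. The difficulty with a geodesic from a single sender is that it is selected on scales about which local convergence says nothing. We nevertheless prove that the explosive answer is correct for every network with an explosive limit, tree-like or not. The Malthusian answer is not universal. It is the extreme member of a family of laws which contains every limit on a branching tree, and we give a combinatorial condition under which it is selected.

Several of our tools have precedents. Weak limits of passage time differences were used on the lattice in~\cite{DH}. Combining mass transport with local modifications is a standard technique in percolation, see~\cite{HP}. Min-type recursions with identically distributed subtrees are surveyed in~\cite{AB}, and they were solved by multiplicative martingales and Choquet--Deny arguments in~\cite{AR,ABM}. Here both the tree and the boundary values are arbitrary, so there is no fixed point equation. We replace it by resampling distant weights, in the spirit of the results of~\cite{Lig,RA,BL} on point processes that are invariant under independent displacements. Empirical weights along root-to-level geodesics of a regular tree were studied by Bates~\cite{Bat}. In planar last passage percolation the analogous limit is not an exponential tilt~\cite{MSZ}.

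\subsection{Coloured graphs and their local limits}

A \emph{network} is a sequence of finite multigraphs $G_n$, deterministic or random, where $G_n$ has $n$ vertices and $n$ runs through an infinite set of integers. Each $G_n$ has a distinguished vertex $u_n$, the \emph{sender}, chosen in any way. Given $(G_n,u_n)$, the \emph{recipient} $o_n$ is a uniform vertex and, independently, the edges get i.i.d.\ weights $w_e$. Their law $\mu$ is a fixed atomless distribution on $(0,\infty)$, and $a=\inf\operatorname{supp}\mu$.

We write $d$ for the weighted distance and $U_n(v)=d(v,u_n)$ for the \emph{arrival time} at $v$. The graph distance from the root is $|v|$, and $B_k$ is the subgraph induced by $\{v:|v|\le k\}$. Let $\cC_n$ be the event that $o_n$ and $u_n$ are connected. The next definition is that of~\cite{DO}, where the sender is uniform.

\begin{defi}
The \emph{geodesic neighbourhood} is the weighted graph $G_n$ rooted at $o_n$, in which the edges of the geodesic from $o_n$ to $u_n$ are red and all other edges are black. Geodesic neighbourhoods \emph{converge locally} if, for every $k$, the law of the weighted and coloured ball $B_k$ converges in total variation.
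\end{defi}

Our standing assumption is that $(G_n,o_n,\1_{\cC_n})$ converges in distribution to some $(G,o,I)$, where $G$ is locally finite and the graphs converge in the sense of~\cite{BS}. The indicator only concerns the component structure, and its convergence can always be arranged along a subsequence.

We use two standard facts. First, a local limit of marked graphs is \emph{unimodular}, that is, it satisfies the mass transport principle
\[
\E\sum_x F(G,o,x)=\E\sum_x F(G,x,o)\qquad(F\ge0).
\]
This is preserved by conditioning on an event that does not depend on the root. It implies that a property which holds almost surely at the root holds almost surely at all vertices, see~\cite{AL}. Second, for a random vertex set $A_n$ chosen before $o_n$, and any $N$,
\begin{equation}\label{eq:small}
\P(A_n\cap B_k\ne\emptyset)\le N\,\frac{\E\#A_n}{n}+\P(\#B_{2k}>N).
\end{equation}
So sets of small density are unlikely to meet $B_k$, uniformly in $n$. In particular $\P(u_n\in B_k)\to0$, and $G$ is infinite on $\{I=1\}$.

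\subsection{Main results}

{\bf Networks with an explosive limit.}
A \emph{ray} is an infinite self-avoiding path. The \emph{explosion time} $\eta(v)$ is the infimum of the weights of the rays from $v$ in $G$. When finite, it is attained by compactness. The minimiser is almost surely unique, because a tie between the rays using an edge $e$ and those avoiding it prescribes the value of $w_e$. We call it the \emph{explosion ray} of $v$.

\begin{thm}\label{thm:exp}
Suppose that $\eta(o)<\infty$ almost surely on the event that $G$ is infinite. Then the geodesic neighbourhoods converge locally to the weighted graph $G$, with the explosion ray of $o$ coloured red if $I=1$ and all edges black if $I=0$.
\end{thm}

Nothing else is assumed about $G_n$, and $G$ may have cycles. The theorem applies, for instance, to the explosive regimes of the models in~\cite{JK,KL}.

\medskip\noindent
{\bf Locally tree-like networks.}
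In a rooted tree $\ft$, let $w_v$ be the weight of the edge from $v$ to its parent, $S_v$ the weight of the path from the root to $v$, and $\ft_v$ the subtree formed by $v$ and its descendants. Sums and minima over $c$ run over the children of $v$.

\begin{defi}
A \emph{cascade} on a locally finite tree $\ft$ with i.i.d.\ weights consists of measures $\rho_v$ on $(0,\infty)$ and times $\tau_v\in(-\infty,\infty]$, for $v\in\ft$, such that almost surely:
\begin{itemize}
\item[(C1)] $(\rho_v,\tau_v)$ is a measurable function of the weights of the edges of $\ft_v$;
\item[(C2)] $\rho_v(d\theta)=\sum_c e^{-\theta w_c}\rho_c(d\theta)$ and $\tau_v=\min_c(w_c+\tau_c)$;
\item[(C3)] $Z_v(t):=\int e^{\theta t}\rho_v(d\theta)$ is finite for $t<\tau_v$;
\item[(C4)] $\rho_o\ne0$ or $\tau_o<\infty$.
\end{itemize}
Given the weights, the \emph{ray of the cascade} $\xi=(\xi_0=o,\xi_1,\dots)$ is drawn as follows. First choose $\Theta\in(0,\infty]$ with
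\begin{equation}\label{eq:theta}
\P(\Theta\in d\theta\mid w)=\rho_o(d\theta)\int_{-\infty}^{\tau_o}\theta e^{\theta t-Z_o(t)}\,dt\quad\text{on }(0,\infty),
\end{equation}
putting the remaining mass at $\infty$. If $\Theta=\infty$, the ray follows the almost surely unique minimisers in the recursion for $\tau$. Otherwise
\begin{equation}\label{eq:ray}
\P(v\in\xi\mid w,\Theta=\theta)=e^{-\theta S_v}\,\frac{d\rho_v}{d\rho_o}(\theta).
\end{equation}
\end{defi}

The essential restriction is (C1). Let $\mu_\theta$ be the probability measure proportional to $e^{-\theta x}\mu(dx)$, and let $\mu_\infty=\delta_a$.

\begin{thm}\label{thm:tree}
Suppose that $G$ is almost surely a tree $T$ that is finite or has at least three ends.
\begin{itemize}
\item[(a)] Every subsequence has a further subsequence along which the geodesic neighbourhoods converge locally. The limit is black on $\{I=0\}$. On $\{I=1\}$ there is a random variable $\sigma$ such that, given $(T,\sigma)$, the weights are i.i.d.\ with law $\mu$ and the red edges form the ray of a cascade on $T$.
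\item[(b)] For every cascade and every $m$, as $i_1<\dots<i_m$ tend to infinity,
\[
(\Theta,w_{\xi_{i_1}},\dots,w_{\xi_{i_m}})\Rightarrow(\Theta,w^*_1,\dots,w^*_m),
\]
where given $\Theta$ the $w^*_j$ are i.i.d.\ with law $\mu_\Theta$. Moreover $\frac1k\sum_{i=1}^k\delta_{w_{\xi_i}}\Rightarrow\mu_\Theta$ in probability. If $\liminf_k\#\{v:|v|=k\}^{1/k}<\infty$, then $\Theta<\infty$ almost surely.
\end{itemize}
\end{thm}

In particular $\Theta$ can be read off from the coloured tree.

\medskip\noindent
{\bf Networks with a Galton--Watson limit.}
Let $D$ be a degree variable with finite mean and $D^\star$ its size-biased version, and assume that $\nu=\E[D^\star-1]\in(1,\infty]$. Let $T$ be the Galton--Watson tree with offspring law $D$ at the root and $D^\star-1$ elsewhere, and let $\zeta$ be its survival probability. The Malthusian parameter $\la$ solves $\nu\int e^{-\la x}\mu(dx)=1$, with $\la=\infty$ if $\nu=\infty$. Suppose that
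\begin{equation}\label{eq:xlogx}
\E[D^2\log_+D]<\infty .
\end{equation}
By Biggins' theorem~\cite{Big,Ly}, the martingale $\sum_{x\in T_v,|x|=k}e^{-\la d(v,x)}$ then converges almost surely and in $L^1$, and its limit $M(v)$ is almost surely positive when $T_v$ is infinite.

Let $\cT_p$ be the following coloured tree. If $T$ is infinite and an independent coin with success probability $p$ succeeds, the ray of the cascade $\rho_v=M(v)\delta_\la$, $\tau_v=\infty$ is red. Otherwise all edges are black. The Malthusian limit of~\cite{DO} is $\cT_\zeta$, while their explosive limit corresponds to the cascade with $\rho_v=0$ and $\tau_v$ the explosion time of $T_v$. From now on $p=\P(I=1)/\zeta$.

\begin{thm}\label{thm:gw}
For every network with local limit $T$, every subsequential limit of the geodesic neighbourhoods satisfies $\Theta\ge\la$ almost surely on $\{I=1\}$. Under~\eqref{eq:xlogx}, such a limit equals $\cT_p$ if and only if $\Theta=\la$ almost surely on $\{I=1\}$.
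\end{thm}

For example, take any $r$-regular graphs with $r\ge3$ and diverging girth, with standard exponential weights. Along the limiting ray the weights are asymptotically i.i.d.\ exponential, with a finite random rate that is at least $r-1$. The rate on the random regular graph is $r-1$.

Write $e(A)$ for the number of edges spanned by a vertex set $A$.

\begin{defi}
A network is \emph{locally sparse} if for every $\delta>0$ there is $\eps>0$ such that
\[
\frac1n\max_{\#A\le\eps n}\bigl(e(A)-(1+\delta)\#A\bigr)\to0\quad\text{in probability.}
\]
\end{defi}

\begin{thm}\label{thm:sparse}
If a locally sparse network has local limit $T$ and~\eqref{eq:xlogx} holds, then its geodesic neighbourhoods converge locally to $\cT_p$.
\end{thm}

No spectral gap and no rate of local convergence are required, and the conditions on the graphs survive the addition or removal of $o(n)$ arbitrary edges. Our last result shows that local sparsity is common and cannot be dropped.

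\begin{prop}\label{prop:ex}
\begin{itemize}
\item[(a)] A configuration model is locally sparse if its empirical degree distribution and the second moment of that distribution converge in probability to those of $D$, with $\E D^2<\infty$. So is any sequence of simple random graphs in which any $m$ given edges are present with probability at most $(C/n)^m$.
\item[(b)] There are connected $4$-regular Cayley graphs with diverging girth such that, for every $\mu$ with finite mean, every subsequential limit has $\P(\Theta>\la)>0$.
\end{itemize}
\end{prop}

\begin{rem}
Together with the giant component theorem, which identifies $I$, these results contain both cases of the theorem of~\cite{DO}. We do not determine which cascades occur as limits, and we make no statement about the total passage time.
\end{rem}

Section~\ref{sec:exp} contains the proof of Theorem~\ref{thm:exp}, and Section~\ref{sec:tree} that of Theorem~\ref{thm:tree}. The remaining results are proved in Section~\ref{sec:gw}. Since everything is black off $\cC_n$, we assume that $\P(I=1)>0$ and take local limits conditionally on $\cC_n$.

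\section{The case with explosion}\label{sec:exp}

\subsection{Auxiliary lemmas for finite graphs}

Call a vertex $x$ of $G_n$ \emph{$(K,L)$-deep} if some geodesic towards $u_n$ contains a segment that has $L$ edges, has weight at most $K$ and ends in $x$. The first lemma holds for every network.

\begin{lemma}\label{le:deep}
For all $k$ and $K$, $\ \lim_{L\to\infty}\limsup_{n}\P(B_k\text{ contains a $(K,L)$-deep vertex})=0$.
\end{lemma}

\begin{proof}
Call a vertex light if it is incident to an edge of weight at most $2K/L$. For each deep $x$ fix a segment as above, and let $v_j(x)$ be the vertex $j$ steps before $x$ on it. At least half of $v_1(x),\dots,v_L(x)$ are light. For fixed $j$ the map $x\mapsto v_j(x)$ is injective, because geodesics are unique. Hence there are at most twice as many deep vertices as light ones. The expected density of light vertices tends to zero as $n\to\infty$ and then $L\to\infty$, and~\eqref{eq:small} applies.
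\end{proof}

Fix $\eps>0$ and an integer $r$. A self-avoiding path is \emph{admissible} if it has between $1$ and $r$ edges and all its vertices have degree at most $r$. An admissible path from $z$ to $y$ is a \emph{near miss} if
\[
d(o_n,z)<3\eps\qquad\text{and}\qquad d(o_n,z)+U_n(y)<U_n(o_n)-\eps .
\]

\begin{lemma}\label{le:miss}
If $a=0$, the expected number of near misses given $\cC_n$ is bounded by a constant depending only on $\eps$, $r$ and $\mu$.
\end{lemma}

\begin{proof}
Condition on $(G_n,o_n,u_n)$, and choose $\eps'>0$ such that $\Lambda=[\eps',\eps/(3r)]$ has positive $\mu$-measure. For an admissible path $\pi$, let $E_\pi$ be the event that the geodesic of $o_n$ uses an edge of $\pi$ that has weight at least $\eps'$ and both endpoints within distance $4\eps$ of $o_n$.

Replace the weights on $\pi$ by independent samples from $\mu(\,\cdot\mid\Lambda)$. Afterwards $\pi$ weighs at most $\eps/3$, and no distance has increased by more than $\eps/3$. If $\pi$ was a near miss, the arrival time at $o_n$ has strictly decreased. The new geodesic must therefore use an edge of $\pi$, and $E_\pi$ occurs. The new weights have density at most $\mu(\Lambda)^{-r}$ with respect to the original law, so
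\[
\P(\pi\text{ is a near miss})\le\mu(\Lambda)^{-r}\,\P(E_\pi).
\]
The geodesic has at most $4\eps/\eps'$ edges of the kind described, and the number of admissible paths through an edge is bounded in terms of $r$. Summing over $\pi$ gives the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exp}}

Explosion forces $a=0$. Mark each directed edge of $G_n$ with its weight, the increment of $U_n$ along it, and the indicator that it is the first edge of the geodesic from its tail. These marks are tight, and we consider any subsequential limit. It carries a function $U$ on $G$, defined up to an additive constant, with $|U(x)-U(y)|\le d(x,y)$. Following the indicated edges from $o$ gives a ray $\xi$ along which $U$ decreases by exactly the edge weights. A near miss is witnessed by strict inequalities involving a finite path. So by Lemma~\ref{le:miss} and Fatou's lemma, the limit almost surely has finitely many near misses for all $r$ and all rational $\eps$.

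A tail of an explosion ray is again an explosion ray. We partition the vertices into \emph{cells}, two vertices lying in the same cell if their explosion rays merge. All cells are infinite. Let $\phi(v)$ be the limit of $U$ along the explosion ray of $v$. Then $\phi$ is constant on cells and $|U(v)-\phi(v)|\le\eta(v)$. We claim that almost surely
\begin{equation}\label{eq:phi}
\phi(v)=\inf U\quad\text{for all }v .
\end{equation}

Call $z$ \emph{exposed} if $\eta(z)\le\eps$ and an admissible path leads from $z$ to some $y$ with $U(y)<\phi(z)-4\eps$. Suppose that~\eqref{eq:phi} fails with positive probability. Since $\eta$ tends to zero along an explosion ray, exposed vertices then exist with positive probability for some $r$ and some rational $\eps$. Hence $o$ is exposed with positive probability.

No cell contains a finite positive number of exposed vertices. Otherwise each vertex of such a cell could divide a unit mass among them, and they would receive infinite mass. If $o$ and $z$ are exposed and lie in the same cell, then $d(o,z)\le2\eps$ and
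\[
d(o,z)+U(y)<\phi(o)-2\eps\le U(o)-\eps .
\]
So an exposed root has infinitely many near misses. This contradiction proves~\eqref{eq:phi}.

The weight of $\xi$ is now at most $U(o)-\inf U=U(o)-\phi(o)\le\eta(o)$. Thus $\xi$ is the explosion ray, in every subsequential limit.

To obtain convergence in total variation, let $\pi_L$ be the fastest path from the root to $\{v:|v|=L\}$. It is an almost surely continuous function of the weighted ball $B_L$. In $G$, its first $j$ edges are those of the explosion ray for all large $L$, by compactness and uniqueness. Hence the first $j$ edges of the geodesic of $o_n$ agree with those of $\pi_L$ with probability tending to one, as $n\to\infty$ and then $L\to\infty$. By Lemma~\ref{le:deep}, the geodesic is unlikely to visit $B_k$ after step $j$ when $j$ is large. So, up to an arbitrarily small error probability, the colouring of $B_k$ is the same function of a larger weighted ball in $G_n$ and in $G$. Weighted balls converge in total variation, and the theorem follows.\qed

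\section{The locally tree-like case}\label{sec:tree}

In Section~\ref{ss:cavity} we decompose any limit into solutions of a min-type recursion with independent subtrees. Section~\ref{ss:fixed} analyses such solutions on a fixed tree, and Section~\ref{ss:prooftree} combines the two steps.

\subsection{The cavity field}\label{ss:cavity}

For a directed edge $e=(x,y)$, let $\bar e$ be its reversal, and write $e\to f$ if $f\ne\bar e$ starts at $y$. In a tree, $T_e$ is the component of $y$ once the edge is deleted. Let $X^n_e$ be the distance from $y$ to $u_n$ in $G_n$ with this edge deleted.

We mark $e$ with $w_e$, with $U_n(y)-U_n(x)$ and with $X^n_e-U_n(y)\in[0,\infty]$, and pass to a subsequence along which the marked graphs converge. The limit carries functions $U$ and $X$, defined up to a common additive constant. We order children at random, so that $T$ is a subtree of the Ulam--Harris tree. We identify $v\ne o$ with the edge from its parent to $v$, and put $X_o=U(o)$. Further marks with finitely many values that are determined by $(G_n,u_n)$ may be carried along as part of $T$, with no change to the proofs.

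\begin{lemma}\label{le:cavity}
\begin{itemize}
\item[(i)] Almost surely $X_e=\min_{f:e\to f}(w_f+X_f)$ for all $e$, and $U(x)$ is the minimum of $w_e+X_e$ over the edges leaving $x$.
\item[(ii)] Given $T$, the weights outside $B_k$, and $(X_v)_{|v|\ge k}$ modulo constants, the weights in $B_k$ are i.i.d.\ with law $\mu$.
\item[(iii)] The geodesic neighbourhoods converge locally, and the limiting red ray follows the minimisers in (i).
\end{itemize}
\end{lemma}

\begin{proof}
For $|v|=k$, let $Y^n_v\ge X^n_v$ be the distance from $v$ to $u_n$ after all edges of $B_k$ are deleted. We first show that for every $K$, with high probability,
\begin{equation}\label{eq:XY}
X^n_v=Y^n_v\quad\text{for all $|v|=k$ with }X^n_v\le U_n(o_n)+K .
\end{equation}
Enlarging $K$, we may assume that all of $B_k$ lies within distance $K$ of $o_n$. We may also assume that $B_{k+L}$ is a tree that does not contain $u_n$. Suppose that the optimal path for $X^n_v$ returns to $B_k$ at a vertex $x$. Its part up to $x$ weighs at most $X^n_v-U_n(x)\le2K$ and contains a vertex $z$ with $|z|=k+L$. If the geodesic from $z$ in $G_n$ uses the deleted edge, then $v$ is $(2K,L)$-deep. If it does not, it coincides with the rest of the optimal path, and $x$ is $(2K,L)$-deep. Lemma~\ref{le:deep} gives~\eqref{eq:XY}.

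In $G_n$ the formula for $U_n(o_n)$ is exact when $o_n\ne u_n$. When $B_{|v|+1}$ is a tree avoiding $u_n$, we also have
\[
\min_c(w_c+X^n_c)\le X^n_v\le\min_c(w_c+Y^n_c).
\]
By~\eqref{eq:XY} this proves (i) at the root and for edges pointing away from it. Unimodularity extends it to all vertices and edges.

By~\eqref{eq:XY}, the vector $(Y^n_v)_{|v|=k}$ minus its minimum converges, jointly with the weighted tree, to $(X_v)_{|v|=k}$ minus its minimum. The former does not depend on the weights in $B_k$. So these weights are i.i.d.\ given $T$ and the latter. Applying this at all levels $k'\ge k$ and using (i) gives (ii).

Finally, with high probability $U_n(o_n)=\min_{|v|=k}(S_v+Y^n_v)$, and the red edges of $B_k$ lead to the minimiser. For almost every choice of weights in $B_k$ there is almost surely no tie in the limit. Hence the conditional law of the minimiser given the weighted ball converges almost everywhere, which gives (iii).
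\end{proof}

\begin{lemma}\label{le:support}
Let $\cS$ be a set of directed edges, defined from the marked tree without reference to the root or the additive constant. Suppose that $e\in\cS$ if and only if $e\to f$ for some $f\in\cS$. Then almost surely $\cS$ is empty or equals $\{e:T_e\text{ is infinite}\}$.
\end{lemma}

\begin{proof}
The set $\cS$ consists of the edges pointing towards some set of ends. If there are at least two such ends, let $H$ be the subtree formed by the bi-infinite paths between them. Let each vertex send unit mass to the nearest vertex of $H$. No vertex receives infinite mass, so every infinite $T_e$ contains an edge of $H$, and then $e\in\cS$.

If there is exactly one such end, let $H$ be the union of all bi-infinite paths of $T$. Let each vertex of $H$ send unit mass to its neighbour in the direction of that end. A vertex $x\in H$ receives $\deg_H(x)-1\ge1$. Mass transport forces $\deg_H\equiv2$, which is impossible with three ends.
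\end{proof}

In particular $X_e<\infty$ whenever $T_e$ is infinite.

A \emph{state} on a fixed rooted tree $\ft$ is a joint law of weights and of values $X_v\in(-\infty,\infty]$ with the following properties. The weights are i.i.d.\ with law $\mu$, and $X_v=\min_c(w_c+X_c)$. For each $k$, the weights in $B_k$ and the configurations on the subtrees $\ft_v$, $|v|=k$, are mutually independent.

For a given configuration on $T$, let $\gamma_k$ be the law obtained by resampling the weights in $B_k$, keeping $(X_v)_{|v|\ge k}$ fixed, and recomputing the other values from the recursion.

\begin{lemma}\label{le:state}
Almost surely $\gamma_k$ converges weakly to a state $\sigma$ on $T$ under which $X_o<\infty$. If the additive constant is chosen so that $X_o$ has lower median $0$ under $\sigma$, then the conditional law of the configuration given $(T,\sigma)$ is $\sigma$.
\end{lemma}

\begin{proof}
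Let $\bM$ be the $\sigma$-finite measure obtained by choosing the additive constant according to Lebesgue measure. Let $\cF_k$ be generated by $T$, the weights outside $B_k$ and $(X_v)_{|v|\ge k}$, and put $\cF_\infty=\bigcap_k\cF_k$. By Lemma~\ref{le:cavity}(ii), $\gamma_k$ is the conditional law under $\bM$ given $\cF_k$. The main point is that $\bM$ is $\sigma$-finite on $\cF_\infty$.

Let $N$ be the complement of the essential union of the sets in $\cF_\infty$ of finite measure. If $\bM(E)<\infty$, then $\gamma_k(E)$ converges in $L^2(\bM)$ to an $\cF_\infty$-measurable function, and such a function vanishes on $N$. Therefore
\begin{equation}\label{eq:L2}
\int_N\gamma_k(E)^2\,d\bM\to0 .
\end{equation}
Fix a label $v\ne o$ and work on $\{v\in T\}$. Let $A$ and $B$ be the values of $X$ on the two orientations of the edge above $v$, and put $C=A\wedge B$, which is finite. For $k\ge|v|$, the variables $A$ and $B$ are independent under $\gamma_k$. Put $E=\{|C|\le K\}$, so that $\bM(E)\le2K$. We have $\gamma_k(E)\ge\gamma_k(|A|\le K)\gamma_k(B\ge-K)$, and likewise with $A$ and $B$ exchanged. Multiplying gives
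\[
\gamma_k(|A|\le K,|B|\le K)\;\gamma_k(C\ge-K)\le\gamma_k(E)^2 .
\]
On $E\cap\{\gamma_k(C\ge-K)\le\eps\}$, the probability that a resampled value of $C$ is at least the actual one is at most $\eps$. This last event does not depend on the additive constant and has probability at most $\eps$. Hence
\[
\bM(N,\,|A|\le K,\,|B|\le K)\le2K\eps+\frac1\eps\int_N\gamma_k(E)^2\,d\bM .
\]
By~\eqref{eq:L2} the left side is zero. So on $N$ no edge has finite values in both directions, and Lemma~\ref{le:support} gives $\bM(N)=0$.

We can now apply the reverse martingale theorem on sets in $\cF_\infty$ of finite measure. It shows that $\gamma_k$ converges weakly almost everywhere to the conditional law $\sigma$ given $\cF_\infty$. The recursion and the independence of subtrees pass to weak limits, so $\sigma$ is a state. Adding a constant to $X$ shifts $\sigma$, and hence its median $s$, by the same constant. Thus $\{s\in[0,1)\}\in\cF_\infty$ has measure one, and on this event the configuration modulo constants has its original law. Subtracting $s$ proves the last claim.
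\end{proof}

\subsection{Auxiliary lemmas for a fixed tree}\label{ss:fixed}

Let $\mu_0$ be the law of $w_e-a$. If $Y$ is finite, nonnegative and nondecreasing on a half-line $(-\infty,\tau)$, then $\mu_0*Y$ is continuous, and
\begin{equation}\label{eq:helly}
\mu_0^{*m}[0,\eps]\;Y(t)\le(\mu_0^{*m}*Y)(t+\eps).
\end{equation}
So a sequence of such functions with locally bounded convolutions has a subsequence that converges in the sense of Helly. As $\mu_0$ has no atoms, the convolutions then converge pointwise. The next lemma is of Choquet--Deny type.

\begin{lemma}\label{le:CD}
Let $Z$ be finite on $(-\infty,\tau)$. Suppose that for every $m$ we have $Z=\mu_0^{*m}*Y$ for some nonnegative nondecreasing $Y$. Then $Z(t)=\int e^{\theta t}\rho(d\theta)$ for a unique measure $\rho$ on $[0,\infty)$.
\end{lemma}

\begin{proof}
Fix $t_0<\tau$. Consider the cone of sequences $(Y_m)_{m\ge0}$ of finite nonnegative nondecreasing functions on $(-\infty,t_0)$ with $Y_m=\mu_0*Y_{m+1}$. By the preceding remarks and a diagonal argument, $Z=Y_0$ for some element of the cone. For the same reason, the convex set $\{Y_0(t_0-)\le1\}$ is compact under pointwise convergence at rational points. The functional $Y_0(t_0-)$ is additive and vanishes only at $0$, so the nonzero extreme points of this set lie on extreme rays of the cone.

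Let $Y$ be such a point. For a Borel set $B$, the sequence $Y^B_m(t)=\int_BY_{m+1}(t-s)\mu_0(ds)$ lies in the cone, and $Y=Y^B+Y^{B^c}$. Hence $Y^B$ is a multiple of $Y$. Shrinking $B$ to a point shows that $Y_1(\cdot-s)$ is a multiple of $Y_0$ for every $s\in\operatorname{supp}\mu_0$. This includes $s=0$, so $Y_0(\cdot-s)$ is a multiple of $Y_0$ as well. The support accumulates at $0$ and therefore generates a dense semigroup of $[0,\infty)$. By continuity $Y_0(t)=Ce^{\theta t}$ with $\theta\ge0$.

By the Krein--Milman theorem, $Z$ is a pointwise limit on $(-\infty,t_0)$ of positive combinations of such exponentials. A finite pointwise limit of Laplace transforms on a half-line is a Laplace transform, and its values on any half-line determine the measure~\cite[XIII.1]{Fe}. As $t_0$ was arbitrary, the lemma follows.
\end{proof}

Fix a locally finite rooted tree $\ft$ with i.i.d.\ weights. Call a family of nondecreasing functions $Z_v:\R\to[0,\infty]$ \emph{additive} if $Z_v(-\infty)=0$, if $Z_v$ is determined by the weights in $\ft_v$, and if almost surely $Z_v(t)=\sum_cZ_c(t-w_c)$ for all $t$. A cascade defines an additive family if we put $Z_v(t)=\infty$ for $t\ge\tau_v$. We shall prove the converse. Write $Z=Z_o$, so that for every $k$
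\begin{equation}\label{eq:sum}
Z(t)=\sum_{|v|=k}Z_v(t-S_v).
\end{equation}

For a set $J$ of $m$ positive integers, let $\cG_J$ be generated by the weights $w_v$ with $|v|\notin J$. Let $Z^J$ be the right side of~\eqref{eq:sum} for $k=\max J$, with all weights on the levels in $J$ replaced by $a$. Then $Z^J$ is $\cG_J$-measurable, and
\begin{equation}\label{eq:cond}
Z\le Z^J,\qquad\E[Z(t)\mid\cG_J]=(\mu_0^{*m}*Z^J)(t).
\end{equation}
Limits in $J$ are taken with $m$ fixed and $\min J\to\infty$. By martingale convergence, every integrable function $F$ of the weights satisfies
\begin{equation}\label{eq:levy}
\E[F\mid\cG_J]\to F\quad\text{in }L^1 .
\end{equation}

\begin{lemma}\label{le:bound}
Let $E=\{Z(t+\eps)\le K\}$ with $\eps>0$. There is $K'\ge K$ such that $\P(E,\,Z^J(t)>K')\to0$.
\end{lemma}

\begin{proof}
Put $\alpha=\mu_0^{*m}[0,\eps]$ and $K'=2K/\alpha$. In the sum defining $Z^J(t)$, keep those $v$ whose ancestral edges on the levels in $J$ have total weight at most $ma+\eps$. The resulting sum is at most $Z(t+\eps)\wedge Z^J(t)$, and given $\cG_J$ each term is kept with probability $\alpha$. So on $\{Z^J(t)>K'\}$ it exceeds $K$ with conditional probability at least $\alpha/2$, and thus $\P(E^c\mid\cG_J)\ge\alpha/2$. Now apply~\eqref{eq:levy} to $\1_E$.
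\end{proof}

\begin{prop}\label{prop:rep}
For an additive family put $\tau_v=\inf\{t:Z_v(t)=\infty\}$. There are measures $\rho_v$ on $(0,\infty)$ such that almost surely $Z_v(t)=\int e^{\theta t}\rho_v(d\theta)$ for $t<\tau_v$, and (C1)--(C3) hold.
\end{prop}

\begin{proof}
On $\{Z^J(t)\le K'\}$, the convolution in~\eqref{eq:cond} equals $\E[Z(t)\wedge K'\mid\cG_J]$. By Lemma~\ref{le:bound} and~\eqref{eq:levy} it converges in probability to $Z(t)$ on $E$, and hence on $\{t<\tau_o\}$. Along a suitable sequence of sets $J$, the convergence holds almost surely for all rational $t<\tau_o$. By~\eqref{eq:helly}, $Z^J$ has a subsequential limit $Y$ on $(-\infty,\tau_o)$. Then $Z=\mu_0^{*m}*Y$ at rational points, and by monotonicity and continuity on the whole half-line.

Since $m$ is arbitrary, Lemma~\ref{le:CD} provides $\rho_o$. It has no atom at $0$ because $Z(-\infty)=0$. The same argument applies to each subtree, and (C2) follows from additivity and the uniqueness of Laplace transforms.
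\end{proof}

\subsection{Proof of Theorem~\ref{thm:tree}}\label{ss:prooftree}

\emph{Part (a).} By Lemmas~\ref{le:cavity} and~\ref{le:state}, it remains to identify the minimising ray $\xi$ under a fixed state with $X_o<\infty$. Put
\[
Z_v(t)=-\log\P(X_v>t\mid w).
\]
By the independence in the definition of a state, this is an additive family. Let $(\rho_v,\tau_v)$ be as in Proposition~\ref{prop:rep}. Condition (C4) holds because $X_o<\infty$. Given the weights, the variables $S_v+X_v$ with $|v|=k$ are independent. So for $t<\tau_o$,
\begin{equation}\label{eq:density}
\P(\xi_k=v,\,X_o\in dt\mid w)=e^{-Z(t)}\int\theta e^{\theta(t-S_v)}\rho_v(d\theta)\,dt .
\end{equation}
Almost surely $X_v\le\tau_v$ for all $v$. On the remaining event $\{X_o=\tau_o\}$, induction therefore shows that $\xi$ follows the minimisers for $\tau$. Integrating~\eqref{eq:density} over $t$ gives exactly the rule~\eqref{eq:theta}--\eqref{eq:ray}.

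\medskip\noindent
\emph{Part (b).} For $|v|=\max J$, let $w_{v,J}$ be the vector of the weights on the path to $v$ at the levels in $J$, and define $w_{\xi,J}$ likewise. We show that for bounded measurable $g$ and bounded continuous $\psi$ on $[0,\infty)^m$,
\begin{equation}\label{eq:tilt}
\E\bigl[g(\Theta)\bigl(\psi(w_{\xi,J})-\mu_\Theta^{\otimes m}\psi\bigr)\bigr]\to0 .
\end{equation}
The event $\{\Theta<\infty\}$ contributes $\int\E[h_tA_J(t)]\,dt$, where $h_t=\1_{\{t<\tau_o\}}e^{-Z(t)}$ and
\[
A_J(t)=\sum_{|v|=\max J}\int g(\theta)\bigl(\psi(w_{v,J})-\mu_\theta^{\otimes m}\psi\bigr)\,\theta e^{\theta(t-S_v)}\rho_v(d\theta).
\]
For $t<\tau_o$ we have $|A_J(t)|\le CZ'(t)\le CZ(t+\eps)/\eps$. Put $E=\{Z(t+2\eps)\le K\}$ and $B=\{Z^J(t+\eps)\le K'\}$. Then $A_J(t)$ is bounded on $E\cup B$, and $\P(E\setminus B)\to0$ by Lemma~\ref{le:bound}. By (C1) the measures $\rho_v$ in the sum are $\cG_J$-measurable, so the definition of $\mu_\theta$ gives $\E[\1_BA_J(t)\mid\cG_J]=0$. Applying~\eqref{eq:levy} to $h_t\1_E$ yields $\E[h_t\1_EA_J(t)]\to0$. The events $E$ increase to $\{t<\tau_o\}$ as $\eps\downarrow0$ and $K\uparrow\infty$. Since $\int\E[h_tZ'(t)]\,dt\le1$, dominated convergence shows that the contribution tends to zero.

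On $\{\Theta=\infty\}$ we have $\tau_o<\infty$, and $\xi$ is the ray $\xi^\tau$ of minimisers for $\tau$. Resample the weights on level $k$, and let $\tau_o'$ be the new value of $\tau_o$. Then
\[
\mu[a,a+\eps]\;\P(\tau_o<\infty,\ w_{\xi^\tau_k}>a+2\eps)\le\P(\tau_o<\infty,\ \tau'_o\le\tau_o-\eps).
\]
The right side tends to zero by~\eqref{eq:levy}, applied to $\arctan\tau_o$. So $w_{\xi_k}\to a$ in probability on $\{\Theta=\infty\}$, which completes the proof of~\eqref{eq:tilt}.

By the cases $m=1,2$, the mean of $(\psi(w_{\xi_i})-\mu_\Theta\psi)(\psi(w_{\xi_j})-\mu_\Theta\psi)$ tends to zero as $i<j$ tend to infinity. This gives convergence of the empirical measure. Finally, the probability that some path of $k$ edges from the root has half of its weights below $a+\eps$ is at most $\#\{v:|v|=k\}\,2^k\mu[a,a+\eps]^{k/2}$. Under the growth condition this tends to zero along a subsequence if $\eps$ is small, which excludes $\Theta=\infty$.\qed

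\section{The Galton--Watson case}\label{sec:gw}

\subsection{Proof of Theorem~\ref{thm:gw}}\label{ss:rigid}

The restriction of $\sigma$ to $T_v$ is a limit of resampling laws inside $T_v$. So $\rho_v$ is a function of the configuration on $T_v$, and the same function defines $\rho_e$ for every directed edge. By unimodularity, $\rho_e(d\theta)=\sum_{f:e\to f}e^{-\theta w_f}\rho_f(d\theta)$ for all $e$. Adding a constant $s$ to $X$ multiplies every $\rho_e(d\theta)$ by $e^{-\theta s}$.

\medskip\noindent
\emph{A stationary path.} Fix $\Delta<\infty$ with $\nu_\Delta=\E[D^\star-1;D^\star\le\Delta]>1$. Under~\eqref{eq:xlogx} we also allow $\Delta=\infty$. Let $\beta$ solve $\nu_\Delta\int e^{-\beta x}\mu(dx)=1$, so that $\beta\uparrow\la$ as $\Delta\to\infty$. Let $M_e$ be the Malthusian martingale limit in $T_e$ when vertices of degree above $\Delta$ are treated as childless. Define the law $Q$ of a marked tree with a non-backtracking path $(e_k)_{k\ge0}$ by
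\[
Q[F(e_0,\dots,e_k)]=\text{const}\cdot\E\sum M_{\bar e_0}\,e^{-\beta(w_{e_0}+\dots+w_{e_k})}\,M_{e_k}\,F(e_0,\dots,e_k).
\]
The sum runs over paths from the root whose vertices have degree at most $\Delta$, and $F$ may depend on the marked tree.

The recursion for $M$ makes these laws consistent. Given the marked tree, the path is a Markov chain with transition probabilities $e^{-\beta w_f}M_f/M_e$. By mass transport it is stationary, and $(\bar e_k,\dots,\bar e_0)$ has the same law as $(e_0,\dots,e_k)$. An infinite $T$ almost surely has an edge with $M_eM_{\bar e}>0$. So every event of positive probability that does not depend on the root has positive $Q$-probability.

\medskip\noindent
\emph{The lower bound.} Let $\theta_0<\beta$ and $H_e(t)=\int_{(0,\theta_0]}e^{\theta t}\rho_e(d\theta)$. Suppose that with positive probability some $H_e$ is nonzero, and condition on this event. By Lemma~\ref{le:support}, $H_e>0$ whenever $T_e$ is infinite. Put $s_k=w_{e_1}+\dots+w_{e_k}$. Given the marked tree and $e_0$, the sequence
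\[
W_k=e^{\beta s_k}H_{e_k}(X_{e_0}-s_k)/M_{e_k}
\]
is a nonnegative supermartingale, so it is almost surely bounded. On the other hand,
\[
W_k\ge e^{(\beta-\theta_0)s_k}\,e^{-\theta_0(X_{e_k}-X_{e_0})_+}\,H_{e_k}(X_{e_k})/M_{e_k}.
\]
The last ratio is positive and stationary, and $s_k\to\infty$. Hence $X_{e_k}-X_{e_0}\to\infty$ in probability. By reversal, $X_{\bar e_0}-X_{\bar e_k}\to\infty$ as well. But the sum of these two variables is $(X_{e_k}-X_{\bar e_k})-(X_{e_0}-X_{\bar e_0})$, which is tight. This contradiction shows that $\rho_o(0,\la)=0$, that is, $\Theta\ge\la$.

\medskip\noindent
\emph{The case of equality.} Assume~\eqref{eq:xlogx} and take $\Delta=\infty$. For infinite $T_e$ put $h_e=\rho_e(\{\la\})/M_e$. By Lemma~\ref{le:support} these numbers are all zero or all positive, and we condition on the second case. Then $h_{e_k}/h_{e_0}$ is a positive martingale, so it converges. By reversal, $h_{\bar e_0}/h_{\bar e_k}$ is bounded in probability. The product of the two ratios is
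\[
\frac{h_{e_k}/h_{\bar e_k}}{h_{e_0}/h_{\bar e_0}},
\]
which is tight in $(0,\infty)$. So the martingale has a positive limit. Thus $h_{e_{k+1}}/h_{e_k}\to1$, and stationarity gives $h_{e_1}=h_{e_0}$ almost surely.

It follows that $h$ is constant along every bi-infinite path. At a vertex with three infinite branches, the values on the incoming and outgoing edges of these branches must then all agree. So $h$ takes a single value $c$ on all edges of bi-infinite paths, and the recursions give
\begin{equation}\label{eq:rigid}
\rho_v(\{\la\})=c\,M(v)\quad\text{for all }v .
\end{equation}
If $\Theta=\la$ almost surely, then $\rho_o$ is concentrated on $\la$, by~\eqref{eq:theta}. So $\rho_v=cM(v)\delta_\la$, and given the weighted tree the ray has the same law as in $\cT_p$.

We also need that $\P(I=1\mid T)=p$ on infinite trees. By mass transport this conditional probability does not depend on the root. Construct $Q$ from the unconditioned weighted tree, and extend the path to negative times. The weights $w_{e_k}$, together with the weighted trees hanging off the path at the head of $e_k$, then form an i.i.d.\ sequence; this is the spine decomposition of~\cite{Ly}. By ergodicity, a function of $T$ that does not depend on the root is almost surely constant on infinite trees. Hence the limit is $\cT_p$.

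Conversely, if the limit is $\cT_p$, then $\mu_\Theta=\mu_\la$ by Theorem~\ref{thm:tree}(b), and so $\Theta=\la$.\qed

\subsection{Growth in locally sparse networks}

The next lemma says that in a locally sparse network the infection grows at almost the Malthusian rate, except near a bounded number of times. We assume the hypotheses of Theorem~\ref{thm:sparse}. The \emph{time} of a directed edge is the arrival time at its head, and we only count edges of finite time.

\begin{lemma}\label{le:growth}
Let $\la'<\la$. There are constants $C,L,g>0$ and, for $i\ge0$, increasingly restrictive local properties ``$i$-good'' of directed edges such that the following holds.
\begin{itemize}
\item[(i)] In $T$, the $i$-goodness of $e$ depends only on the weighted tree $T_e$. An edge pointing away from the root is $i$-good with probability at least $g$.
\item[(ii)] There are sets $\cH_n\subset\R$ with at most $C$ points, determined by the arrival times, such that for each $i$ the expected number of $i$-good edges of $G_n$ whose time is at distance at least $(i+1)L$ from $\cH_n$ is at most $Ce^{-\la'Li}n+o(n)$.
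\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: good edges.} Let $m_\la$ be the mean of $\mu_\la$. Choose $\la''\in(\la',\la)$ and $\eps_0>0$ with $\la(m_\la-\eps_0)>\la''(m_\la+\eps_0)$. For an integer $\ell$, put $L=(m_\la+\eps_0)\ell$ and $N'=\lceil e^{\la''L}\rceil$.

Consider the paths of $\ell$ edges in $T$ that begin with a given outward edge $f$. The sum of $\exp(-\la\cdot\text{weight})$ over these paths converges to $e^{-\la w_f}M_f$. By the law of large numbers for $\mu_\la$, the paths whose weight differs from $m_\la\ell$ by more than $\eps_0\ell$ contribute $o(1)$ in expectation. So at least $N'$ paths have weight at most $L$, with probability tending to the survival probability $\zeta^\star$ of $T_f$.

Fix $d_0\ge3$ with $\P(D^\star=d_0)>0$. Put $g=\P(D^\star=d_0)(\zeta^\star/4)^2$ and $N=\lfloor gN'\rfloor$. Choose $\ell$ so large that $N\ge6d_0e^{\la'L}$ and the above probability exceeds $\zeta^\star/2$. Then choose $\Delta\ge d_0$ so that it still exceeds $\zeta^\star/2$ when only paths with inner degrees at most $\Delta$ are counted.

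An edge is $0$-good if its head has degree $d_0$. A $0$-good edge $e$ is $(i+1)$-good if two edges $f$ with $e\to f$ each begin $N$ non-backtracking paths that have $\ell$ edges, weight at most $L$, degrees at most $\Delta$ and an $i$-good last edge. We fix $2N$ such paths and call their last edges the \emph{successors} of $e$. In $G_n$ we also require of an $i$-good edge that the ball of radius $(i+1)\ell+1$ about its head is a tree. Since $\P(\mathrm{Bin}(N',g)\ge N)\ge1/2$, claim (i) follows by induction.

\emph{Step 2: small sets have many successors.} Take $\delta=1/(12N\ell\Delta^{\ell+1})$ and the corresponding $\eps$ from local sparsity, and put $\eps_1=\eps/(3N\ell)$. Let $A$ be a set of at most $\eps_1n$ edges that are $(i+1)$-good, and let $A'$ be the set of their successors. We claim that
\begin{equation}\label{eq:expand}
\#A'\ge\frac N{2d_0}\#A-o(n),
\end{equation}
where the error is in probability and uniform in $A$.

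The chosen paths form a graph $H$ with at most $3N\ell\,\#A\le\eps n$ vertices. By local sparsity and the deficiency form of Hall's theorem, all but $3N\ell\delta\,\#A+o(n)$ edges of $H$ can be assigned injectively to one of their endpoints. An edge of $H$ lies on the paths of at most $2\Delta^{\ell+1}$ members of $A$. So for at least $\#A/2-o(n)$ members $e$, all edges on the paths of $e$ are assigned.

For such an $e$, at most one of its two first edges is assigned to the head of $e$. The other one, $f$, is assigned to its own head. By induction, so is every edge on the $N$ paths beginning with $f$. A path with this property is determined by its last edge, and each $f$ arises from at most $d_0$ members of $A$. This proves~\eqref{eq:expand}.

\emph{Step 3: iteration.} Divide time into the slots $[jL,(j+1)L)$. Call a slot heavy if it contains the arrival times of at least $\eps_1n/(2d_0)$ vertices, and let $\cH_n$ consist of the left endpoints of the heavy slots. Any other slot contains at most $\eps_1n/2$ edges that are $0$-good. The successors of an edge lie in its own slot or an adjacent one.

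Let $A$ be any set of $(i+1)$-good edges outside the heavy slots. Some residue class of slots modulo $3$ contains a third of $A$. Split this class into a bounded number of groups of slots, each with at most $\eps_1n$ edges of $A$. Different groups have disjoint sets of successors, so~\eqref{eq:expand} gives
\[
\#A'\ge\frac{N}{6d_0}\#A-o(n)\ge e^{\la'L}\#A-o(n).
\]
Let $n_i$ be the number of $i$-good edges whose slot index differs by at least $i$ from that of every heavy slot. Then $n_i\ge e^{\la'L}n_{i+1}-o(n)$ and $n_i\le d_0n$. Claim (ii) follows by iteration and bounded convergence.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sparse}}

Consider a subsequential limit. We have $\Theta<\infty$ by Theorem~\ref{thm:tree}(b). By Theorem~\ref{thm:gw} it suffices to show that no $\theta\in(\la,\infty)$ lies in the support of $\Theta$. Suppose that one does. The idea is that paths with $\mu_\theta$-typical weights multiply at a rate below $\la$. They therefore cannot lead from the few vertices infected early to a positive fraction of the network.

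The function $\psi(s)=\log(\nu\E e^{-sw})$ is strictly convex and vanishes at $\la$. Its derivative at $\theta$ is $-m_\theta$, where $m_\theta$ is the mean of $\mu_\theta$. Hence $\psi(\theta)+\theta m_\theta<\la m_\theta$. Let $\bar w=w\wedge K$, and let $\bar m$ be the mean of $\bar w$ under $\mu_\theta$. For large $K$ we can choose $b>0$ and $\la'<\la$ with
\begin{equation}\label{eq:b}
\log(\nu\E e^{-\theta\bar w})+\theta\bar m\le b<\la'\bar m .
\end{equation}
Fix $\eps>0$ so small that $b'=b+(2+2\theta)\eps$ satisfies $b'+\eps<\la'(\bar m-\eps)$. Apply Lemma~\ref{le:growth} with this $\la'$. Along a further subsequence, the points of $\cH_n-U_n(o_n)$ converge in $[-\infty,\infty]$, jointly with the marked tree. We normalise $U(o)=0$ and write $\cH$ for the set of finite limit points.

\medskip\noindent
\emph{Step 1: regular paths.} A non-backtracking path $x_0,\dots,x_j$ is \emph{regular} if
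\begin{itemize}
\item[(R1)] every subpath with $i$ edges has $\bar w$-weight at most $i\bar m+\eps j$;
\item[(R2)] $\deg x_i\le e^{bi+\eps j}\deg x_0$ for all $i$.
\end{itemize}
Let $P_j(x)$ be the number of regular paths with $j$ edges starting at $x$. In the Galton--Watson tree, for every integer $q\ge1$,
\begin{equation}\label{eq:moment}
\E[P_j(o)^q\mid\deg o=h]\le C_q\,j^q\bigl(he^{(b'-\eps)j}\bigr)^q .
\end{equation}
To see this, consider the union of $q$ paths. It has at most $C_qj^q$ possible shapes. If the $s$-th path leaves the union of the earlier ones at depth $i_s\le j$, the union has $l=j+\sum_{s\ge2}(j-i_s)$ edges. Bound the number of choices at each departure by (R2). The expected number of embeddings satisfying (R2) is then at most $h\nu^l\prod_{s\ge2}he^{bi_s+\eps j}$. The union consists of at most $2q$ unbranched segments, so (R1) has probability at most $(e^{\theta\bar m}\E e^{-\theta\bar w})^le^{2q\theta\eps j}$. Multiplying and using~\eqref{eq:b} gives~\eqref{eq:moment}.

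Call $x$ \emph{$j$-crowded} if $P_j(x)>e^{b'j}\deg x$. By mass transport, the expected number of regular paths with $j$ edges from a $j$-crowded vertex to $o$ is
\[
\E[P_j(o);\,o\text{ is $j$-crowded}]\le C_q\,\E[D]\,j^qe^{(b'-q\eps)j}.
\]
For large $q$ this is summable. So almost surely such paths exist for only finitely many $j$.

\medskip\noindent
\emph{Step 2: rich edges.} Call an edge good if it is $i$-good for all $i$. An edge leaving $x$ is \emph{rich} if it begins a non-backtracking path of at most $r$ edges whose last edge is good, whose weights are at most $r$, and whose vertices other than $x$ have degree at most $r$. Let $R(x)$ be the number of rich edges leaving $x$. Define $R_i(x)\ge R(x)$ in the same way with $i$-good in place of good. For suitable $r$, $c>0$ and $C$, the following hold in $T$ with probability tending to one as $k\to\infty$:
\begin{itemize}
\item[(G1)] every ray from $o$ has a vertex $v$ with $ck\le|v|\le k$ and $R(v)\ge1$;
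\item[(G2)] $\deg v\le Ck\,(R(v)\vee1)$ for all $|v|\le k$;
\item[(G3)] $\deg v\le k\,(2\nu)^{|v|}$ for all $v$.
\end{itemize}
Indeed, an infinite subtree $T_e$ almost surely contains a good outward edge. So the probability $z_r$ that an outward edge is not rich decreases to the extinction probability $z=1-\zeta^\star$. The generating function $\varphi$ of $D^\star-1$ satisfies $\varphi'(z)<1$, and we fix $r$ with $\varphi'(z_r)<1$. The expected number of paths of $k+1$ edges from $o$ with no rich side edge at depths between $ck$ and $k$ is $O(\nu^{ck}\varphi'(z_r)^{(1-c)k})$. This gives (G1) for small $c$.

Given $\deg v=h$, the variable $R(v)$ dominates $\mathrm{Bin}(h-1,1-z_r)$. Chernoff's bound for $h>Ck$ and a union bound over an expected number $O(\nu^k)$ of vertices give (G2). Markov's inequality for the generation sizes gives (G3).

\medskip\noindent
\emph{Step 3: early vertices reach few recipients.} For large $j$ put $i=\lfloor((\bar m-\eps)j-r^2)/L\rfloor-1$. Let $A_j$ be the set of vertices $x$ of $G_n$ that are not $j$-crowded, satisfy $\deg x\le e^{\eps j}R_i(x)$, and have a finite arrival time at distance more than $(\bar m-\eps)j$ from $\cH_n$.

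An $i$-good edge witnesses a number of the edges counted by $\sum_xR_i(x)$ that is bounded in terms of $r$. Its time differs from that of the corresponding $x$ by at most $r^2$. So Lemma~\ref{le:growth} gives
\[
\frac1n\E\sum_{x\in A_j}P_j(x)\le\frac{e^{(b'+\eps)j}}n\,\E\sum_{x\in A_j}R_i(x)\le C'e^{(b'+\eps-\la'(\bar m-\eps))j}+o(1).
\]
The left side bounds the probability that a regular path with $j$ edges leads from $A_j$ to $o_n$. The condition on the arrival time is open, and the other conditions depend only on a weighted ball, whose law converges in total variation. So the bound passes to the limit, up to the factor $1/\P(I=1)$. It is summable in $j$. Together with Step~1 we conclude that almost surely, for all large $j$,
\begin{equation}\label{eq:none}
\begin{gathered}
\text{no regular path with $j$ edges leads to $o$ from a vertex $x$ with}\\
\deg x\le e^{\eps j}R(x)\quad\text{and}\quad\operatorname{dist}(U(x),\cH)>(\bar m-\eps)j .
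\end{gathered}
\end{equation}

\medskip\noindent
\emph{Step 4: the red ray contains such paths.} Let $k$ be large, assume (G1)--(G3), and choose $j\le k$ to maximise $R(\xi_j)e^{bj}$. By (G1) the maximum is at least $e^{bck}$, so (G3) gives $j\ge c'k$ for a constant $c'>0$. By (G2) and maximality, for all $i\le j$,
\[
\deg\xi_{j-i}\le Ck\,e^{bi}R(\xi_j)\le e^{bi+\eps j}R(\xi_j).
\]
Since $R\le\deg$, the path $\xi_j,\dots,\xi_0$ satisfies (R2), and $\xi_j$ satisfies the degree condition in~\eqref{eq:none}.

By Theorem~\ref{thm:tree}(b) and the boundedness of $\bar w$,
\[
\frac1k\max_{i\le k}\Bigl|\sum_{l=1}^i\bar w_{\xi_l}-i\,\mu_\Theta(\bar w)\Bigr|\to0\quad\text{in probability.}
\]
The event $|\mu_\Theta(\bar w)-\bar m|<\eps/2$ has positive probability, because $\theta$ is in the support of $\Theta$. On this event, with probability tending to one, (R1) holds and $U(\xi_j)=-S_{\xi_j}\le-(\bar m-2\eps/3)j$. As $\cH$ is finite, the time condition in~\eqref{eq:none} then holds as well. Since $j\ge c'k\to\infty$, this contradicts~\eqref{eq:none}.\qed

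\subsection{Proof of Proposition~\ref{prop:ex}}

\emph{Part (a).} Condition on the degrees $d_v$, with sum $\ell_n$, and let $\delta\le1$. Call a set of $2m$ half-edges dense if it meets at most $m/(1+\delta)$ vertices and has $k_v\ge2$ elements at each of them. Then $\sum_v(k_v-2)\ge\delta m$. A given set of $2m$ half-edges is paired within itself with probability at most $x^{2m}$, where $x^2=2m/\ell_n$. So for $y>1$, the expected number of dense sets that are paired within themselves is at most
\[
y^{-\delta m}\exp\Bigl(\sum_v\chi(d_vx)\Bigr),\qquad\text{where}\quad\chi(z)=\log\Bigl(1+\sum_{k\ge2}\frac{z^ky^{k-2}}{k!}\Bigr).
\]
The ratio $\chi(z)/z^2$ is bounded and tends to $1/2$ as $z\to0$. By the convergence of second moments, there is $x_0=x_0(y)>0$ such that, with high probability, the exponent is at most $x^2\sum_vd_v^2\le Cm$ for all $x\le x_0$. Here $C$ does not depend on $y$. For large $y$ the expectation is thus at most $2^{-m}$.

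If $\eps$ is small, then by Cauchy--Schwarz every set of at most $\eps n$ vertices spans at most $x_0^2\ell_n/2$ edges. A nonempty maximiser of $e(A)-(1+\delta)\#A$ among these sets has minimal degree at least two, so its edges form a dense set. Hence the maximum is at most $\log n$ with high probability.

For the second class of graphs, the expected number of sets of $s\le\eps n$ vertices spanning at least $(1+\delta)s$ edges is at most $(C'(s/n)^\delta)^s$. For small $\eps$ the sum over $s\ge1$ tends to zero.

\medskip\noindent
\emph{Part (b).} The matrices $A=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $B=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ generate a free subgroup of $SL_2(\Z)$. For a prime $q\ge5$ they generate the perfect group $SL_2(\Z/q\Z)$, so each of its elements is a word in $A$ and $B$ with exponent sum zero. Choose an even $\ell\ge q$ such that words of length at most $\sqrt\ell$ suffice. Let $G_n$ be the Cayley graph of $SL_2(\Z/q\Z)\times\Z/\ell\Z$ with generators $(A,1)$ and $(B,1)$. It is connected and $4$-regular, and its girth diverges as $q\to\infty$. By transitivity we may take the identity as the sender.

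Let $\bar U(i)$ be the average arrival time over the vertices with second coordinate $i$. Then $\E\bar U(0)\le\sqrt\ell\,\E w$. A union bound over the paths of $\ell/2$ edges from the sender gives $\E\bar U(\ell/2)\ge c_0\ell$ for some $c_0>0$. Mark each directed edge with the increment $s=\pm1$ of the cyclic distance of the second coordinate from $0$. Telescoping over the two halves of the cycle gives
\begin{equation}\label{eq:drift}
\E\sum_{v\sim o_n}s(o_n,v)\bigl(U_n(v)-U_n(o_n)\bigr)=\frac8\ell\,\E\bigl[\bar U(\ell/2)-\bar U(0)\bigr]\ge8c_0-o(1).
\end{equation}
The summands are dominated by the weights, so this inequality passes to any subsequential limit.

Suppose that $\Theta=\la$ almost surely in such a limit, where the marks $s$ are carried along as part of $T$. By~\eqref{eq:rigid} and~\eqref{eq:theta}, $Z_v(t)=cM(v)e^{\la t}$ for all $t$. The constant $c$ only shifts all $X_v$ by the same amount, and the weights are i.i.d.\ given the marks. Hence the four differences $U(v)-U(o)=\min(X_v-X_o,w_v)$, for $|v|=1$, have the same conditional law given the marks. Almost surely two of the marks at the root are $+1$ and two are $-1$. So the limit of the left side of~\eqref{eq:drift} is zero, a contradiction.\qed

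\end{document}
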